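# A short proof of Badr's interpolation theorem for Sobolev spaces with a reverse Hölder potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Badr proved that the Sobolev spaces with norm $\|f\|_p+\|\nabla f\|_p+\|Vf\|_p$, and their homogeneous versions, form a real interpolation scale when $V$ is a reverse Hölder weight on a manifold with doubling and a Poincaré inequality. We give a short proof of the full theorem. The adapted Calderón–Zygmund decomposition is replaced by one formula: the least nonnegative Lipschitz extension, with a large Lipschitz constant, from a sublevel set of a maximal function. We use no Whitney covering, no Fefferman–Phong inequality and no theory of Muckenhoupt weights. One argument covers the local, homogeneous and endpoint cases. It also determines the $K$-functional when the lower exponent is at least the Poincaré exponent.

## 1. Introduction

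### The theorem

Let $M$ be a complete connected Riemannian manifold with distance $d$ and measure $\mu$, and let $V\ge0$ be locally integrable. Write $\langle u\rangle_B$ for the mean of $u$ over an open ball $B$.

Fix $1\le s<q\le\infty$ and $0<R\le\infty$. Call a ball *admissible* if its radius is at most $R$. We assume that there are constants $C_D,C_P,C_V\ge1$ such that every admissible ball $B$, of radius $\rho$, satisfies

$$\mu(3B)\le C_D\,\mu(B),\tag{D}$$

$$\big\langle|f-\langle f\rangle_B|\big\rangle_B\le C_P\,\rho\,\langle|\nabla f|^s\rangle_B^{1/s}\qquad(f\in C_0^\infty(M)),\tag{P}$$

$$\|V\|_{L^q(B)}\le C_V\,\langle V\rangle_B\,\mu(B)^{1/q}.\tag{RH}$$

The local hypotheses $(D_{loc})$, $(P_{s\,loc})$ and $V\in RH_{q\,loc}$ of Badr [5] give these conditions for some finite $R$: apply doubling twice, and apply Hölder's inequality to the left side of (P). Her global hypotheses give them with $R=\infty$.

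With the convention $1/\infty=0$, put

$$Df=|\nabla f|+(V+1/R)|f|,\qquad X_p=\{f\in W^{1,1}_{loc}(M):Df\in L^p\},\qquad \|f\|_{X_p}=\|Df\|_p .$$

For $1\le p\le q$, these are the spaces of [5], with equivalent norms:

* If $R<\infty$, then $X_p=W^1_{p,V}$, normed by $\|f\|_p+\|\nabla f\|_p+\|Vf\|_p$. For finite $p$, [5] defines this space as a completion of smooth functions. The routine identification is proved in the Appendix.
* If $R=\infty$, then $X_p=\dot W^1_{p,V}$, normed by $\|\nabla f\|_p+\|Vf\|_p$. When $V=0$ this is a seminorm, which affects nothing below.

Recall that

$$K(t,f;A_0,A_1)=\inf_{f=f_0+f_1}\big(\|f_0\|_{A_0}+t\|f_1\|_{A_1}\big),$$

with $\inf\emptyset=\infty$. The norm of $f$ in $(A_0,A_1)_{\theta,p}$ is the norm of $t^{-\theta}K(t,f;A_0,A_1)$ in $L^p((0,\infty),dt/t)$.

**Theorem A (Badr).** *Let $1\le r<p<q$ with $p>s$, and let $\frac1p=\frac{1-\theta}r+\frac\theta q$. Then*

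$$(X_r,X_q)_{\theta,p}=X_p$$

*with equivalent norms.*

For $r\le s$, this is Theorem 1.3 of [5] when $R<\infty$ and Theorem 1.6 of [5] when $R=\infty$. The endpoints $r=1$ and $q=\infty$ are included. Corollaries 5.1 and 6.5 of [5] follow by taking $r=p_1$ and $q=p_2$.

### Previous proofs

Without a potential, the Euclidean result is due to DeVore and Scherer [11]. Other approaches were given by Calderón and Milman [9] and by Bourgain [8]. Badr [4] extended it to manifolds.

With a potential on $\mathbb R^n$, and for exponents strictly between $1$ and $\infty$, interpolation can be deduced from the Riesz transform estimates of Auscher and Ben Ali [3].

The only proof of Theorem A that I know in full generality is that of [5]. It uses a Calderón–Zygmund decomposition adapted to $V$, modelled on [3], which rests on a Whitney covering and the Fefferman–Phong inequality. Computing the gradient of the good part of such a decomposition requires care; see Auscher's correction [2]. The Fefferman–Phong inequality remains a basic tool in later work on these spaces [6, 12].

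### What is new

The main contribution is the proof of Lemma 1 in Section 3. As in the usual Lipschitz truncation (Acerbi–Fusco [1]), we keep $f\ge0$ on the set where a maximal function is at most $\lambda$, and extend it from there. The new observation is that *the least nonnegative $L\lambda$-Lipschitz extension $g$ automatically satisfies the required bound on $Vg$, once the constant $L$ is large*.

This replaces the following parts of [5].

| In [5] | Here |
|---|---|
| Whitney covering, partition of unity, two types of balls, and a series for $\nabla g$ | Formula (5) |
| Fefferman–Phong inequality, $A_\infty=\bigcup A_p$, and self-improvement of $RH_q$ | Hölder's inequality in (7) |
| Estimates for each bad function $b_i$ | The triangle inequality |
| A second partition of unity and relative doubling, for the local case | The bound (2) |
| Four decompositions ($q$ finite or infinite, homogeneous or not) | One lemma |
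| Rearrangements, Holmstedt's formula and Hardy's inequality | Direct comparison with $(L^r,L^q)$ |

The comparison in the last row is the following.

**Theorem B.** *Let $1\le r<q$. For all $f\in W^{1,1}_{loc}(M)$ and $t>0$,*

$$K(t,Df;L^r,L^q)\le K(t,f;X_r,X_q)\le C\,K(t,\mathcal M_sDf;L^r,L^q),$$

*where*

$$\mathcal M_su(x)=\sup\big\{\langle|u|^s\rangle_B^{1/s}: B\ni x\text{ admissible}\big\}.$$

*If $r\ge s$, then $\mathcal M_s$ can be omitted, so that*

$$K(t,f;X_r,X_q)\approx K(t,Df;L^r,L^q).$$

In [5] the $K$-functional is characterized only for $q=\infty$ and $r=s$, and the lack of a general characterization is pointed out. For $q<\infty$, the last assertion of Theorem B appears to be new. We do not claim a characterization when $r<s$.

Throughout, $C$ depends only on $C_D$, $C_P$, $C_V$ and the exponents.

## 2. Standard facts

The weight $V+1/R$ satisfies (RH) with the same constant, by the triangle inequality. Renaming it $V$, we assume from now on that

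$$V\ge 1/R,\qquad Df=|\nabla f|+V|f|.$$

We use the following textbook facts. None of them involves $V$.

**(S1) Local Sobolev calculus** ([13, Ch. 4], [17, §1.1]). For real $f\in W^{1,1}_{loc}$, we have $\nabla f_+=\mathbf 1_{\{f>0\}}\nabla f$, and $\nabla f=0$ a.e. on $\{f=0\}$. Up to modification on null sets, the real $\ell$-Lipschitz functions are exactly the real $f\in W^{1,1}_{loc}$ with $|\nabla f|\le\ell$. If $\nabla f\in L^s_{loc}$, then on each ball $f$ is a $W^{1,s}$-limit of functions in $C_0^\infty(M)$, so (P) holds for $f$.

**(S2) Covering and differentiation** ([16, Ch. 1–2]). Every finite family of balls has a disjoint subfamily whose triples cover the union of the family. With (D), this shows that $\mathcal M_s$ is of weak type $(s,s)$, and hence bounded on $L^p$ for $s<p\le\infty$. Only admissible balls enter this argument. Almost every point is a Lebesgue point of a given $u\in L^1_{loc}$, so $|u|\le\mathcal M_su$ a.e.

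**(S3) Interpolation of Lebesgue spaces** ([7, Theorem 5.2.1]). With exponents as in Theorem A, $(L^r,L^q)_{\theta,p}=L^p$ with equivalent norms.

## 3. The truncation lemma

**Lemma 1.** *Let $f\in W^{1,1}_{loc}$ with $Df\in L^s_{loc}$. Let $\lambda>0$ and $\Omega=\{\mathcal M_sDf>\lambda\}$. There is a Lipschitz function $g$ such that $g=f$ a.e. outside $\Omega$ and*

$$\|Dg\|_{L^q(\Omega)}\le C\lambda\,\mu(\Omega)^{1/q}.$$

*For $q=\infty$, the right side is $C\lambda$.*

**Proof.** We use only that $\Omega$ is open and that

$$\langle(Df)^s\rangle_B^{1/s}\le\lambda\quad\text{for every admissible ball }B\not\subset\Omega.\tag{1}$$

Property (1), with the same $\Omega$, passes to the positive and negative parts of $\operatorname{Re}f$ and $\operatorname{Im}f$. Since $D$ is subadditive, we may assume $f\ge0$.

Let $F$ be the set of Lebesgue points of $f$ outside $\Omega$. If $F$ is empty, take $g=0$. Otherwise, note that $V\ge1/R$ and (1), applied to balls shrinking to $z$, give

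$$0\le f(z)\le R\lambda\qquad(z\in F).\tag{2}$$

*Step 1: $f$ is Lipschitz on $F$.* This is the usual telescoping argument; compare [15]. We claim that, for a constant $A=A(C_D,C_P)\ge1$ and all $y,z\in F$,

$$\langle|f-f(z)|\rangle_{B(z,\rho)}\le A\lambda\rho\qquad(\rho\le R),\tag{3}$$

$$|f(y)-f(z)|\le A\lambda\,d(y,z).\tag{4}$$

Put $B_j=B(z,2^{-j}\rho)$. Since $\langle f\rangle_{B_j}\to f(z)$, conditions (D), (P) and (1) give

$$\langle|f-f(z)|\rangle_{B_0}\le\big\langle|f-\langle f\rangle_{B_0}|\big\rangle_{B_0}+\sum_{j\ge0}\big|\langle f\rangle_{B_{j+1}}-\langle f\rangle_{B_j}\big|\le 3C_DC_P\lambda\rho .$$

Now let $\rho=d(y,z)>0$. If $\rho\le R/2$, then $B(y,\rho)\subset B(z,2\rho)\subset B(y,3\rho)$, and so

$$|f(y)-f(z)|\le\langle|f-f(y)|\rangle_{B(y,\rho)}+C_D\langle|f-f(z)|\rangle_{B(z,2\rho)}\le9C_D^2C_P\lambda\rho .$$

If $\rho>R/2$, then (2) gives $|f(y)-f(z)|\le2\lambda\rho$. Thus $A=9C_D^2C_P$ works.

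*Step 2: the extension.* Let $q'\in[1,\infty)$ be the exponent conjugate to $q$, and put $L=10A(2C_V)^{q'}$. Following McShane's formula [18], define

$$g(x)=\sup_{y\in F}\big(f(y)-L\lambda\,d(x,y)\big)_+ .\tag{5}$$

By (4), $g=f$ on $F$. As a supremum of $L\lambda$-Lipschitz functions that is finite on $F$, the function $g$ is $L\lambda$-Lipschitz. Hence $|\nabla g|\le L\lambda$, and it remains to estimate $Vg$ on the open set $U=\Omega\cap\{g>0\}$.

*Step 3: the estimate on one ball.* Fix $x\in U$. Put $\delta=d(x,F)>0$ and $B_x=B(x,\delta)$. Choose $z\in F$ with $d(x,z)<2\delta$, and set

$$a=f(z),\qquad B=B(z,5\delta).$$

Then $3B_x\subset B\subset9B_x$.

Since $g(x)>0$, some $y\in F$ satisfies $f(y)>L\lambda\,d(x,y)$. As $d(x,y)\ge\delta$, we have $d(y,z)\le3d(x,y)$. Therefore (4) gives

$$a\ge(L-3A)\lambda\,d(x,y)\ge\tfrac12L\lambda\delta .\tag{6}$$

This has three consequences.

* By (2), $5\delta\le10R/L\le R$. So $B$ is admissible.
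* On $B$, we have $g\le a+5L\lambda\delta\le11a$.
* By (3), the function $\varphi=(1-f/a)_+$, which takes values in $[0,1]$, satisfies
$$\langle\varphi^{q'}\rangle_B\le\langle\varphi\rangle_B\le\frac{5A\lambda\delta}{a}\le\frac{10A}{L}=(2C_V)^{-q'}.$$

Multiply the inequality $1\le f/a+\varphi$ by $V$ and average over $B$. By (1), Hölder's inequality and (RH),

$$\langle V\rangle_B\le\frac{\langle Vf\rangle_B}{a}+C_V\langle V\rangle_B\,\langle\varphi^{q'}\rangle_B^{1/q'}\le\frac\lambda a+\frac12\langle V\rangle_B .\tag{7}$$

Thus $a\langle V\rangle_B\le2\lambda$. Using (RH) once more, and then (D) twice, we obtain

$$\|Vg\|_{L^q(3B_x)}\le11a\,\|V\|_{L^q(B)}\le22C_V\lambda\,\mu(B)^{1/q}\le C\lambda\,\mu(B_x)^{1/q}.\tag{8}$$

*Step 4: summation.* Let $E\subset U$ be compact. By (S2), there are finitely many disjoint balls $B_{x_i}$, with $x_i\in U$, whose triples cover $E$. The balls $B_{x_i}$ do not meet $F$, so

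$$\sum_i\mu(B_{x_i})\le\mu(M\setminus F)=\mu(\Omega).$$

Sum the $q$-th powers of (8), or take the maximum if $q=\infty$. This gives $\|Vg\|_{L^q(E)}\le C\lambda\,\mu(\Omega)^{1/q}$. Exhausting $U$ by compact sets finishes the proof. ∎

## 4. Proofs of the theorems

**Proof of Theorem B.** If $f=f_0+f_1$, then $Df\le Df_0+Df_1$. So $Df$ is a sum of two nonnegative functions bounded by $Df_0$ and $Df_1$ respectively. This proves the left inequality.

We prove the two upper bounds together. Let $h=\mathcal M_sDf$ for the first, and let $h=Df$, with $r\ge s$, for the second. Suppose that

$$h=h_0+h_1,\qquad\|h_0\|_r+t\|h_1\|_q<k<\infty .$$

We must show that $K(t,f;X_r,X_q)\le Ck$.

In both cases $Df\le|h_0|+|h_1|$ a.e. Also $Df\in L^s_{loc}$: in the first case because $\mathcal M_sDf$ is finite a.e., and in the second because $s\le r<q$.

We choose the level by balancing the two norms, as in Bourgain's method [8]. Define $\tau,\lambda>0$ by $\tau^{1/r-1/q}=t$ and $\lambda\tau^{1/r}=k$. Then

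$$\|h_0\|_r\le\lambda\tau^{1/r}=k,\qquad\|h_1\|_q\le\lambda\tau^{1/q}=k/t .\tag{9}$$

The set $\Omega=\{\mathcal M_sDf>2\lambda\}$ satisfies

$$\mu(\Omega)\le C\tau .\tag{10}$$

In the first case, this follows from Chebyshev's inequality, since $\Omega\subset\{|h_0|>\lambda\}\cup\{|h_1|>\lambda\}$ up to a null set. In the second, it follows from (S2), since $\Omega\subset\{\mathcal M_sh_0>\lambda\}\cup\{\mathcal M_sh_1>\lambda\}$. If $q=\infty$, the set involving $h_1$ is null in either case.

Let $g$ be given by Lemma 1 at level $2\lambda$. By (S1), almost everywhere outside $\Omega$ we have $D(f-g)=0$ and

$$Dg=Df\le\min(|h_0|,2\lambda)+|h_1| .$$

Moreover,

$$\|\min(|h_0|,2\lambda)\|_q\le(2\lambda)^{1-r/q}\|h_0\|_r^{r/q}\le2\lambda\tau^{1/q}.$$

Combining this with Lemma 1, (9) and (10) gives

$$\|Dg\|_q\le C\lambda\tau^{1/q}=Ck/t .$$

Finally, $D(f-g)\le(|h_0|+|h_1|+Dg)\mathbf 1_\Omega$ a.e. Hölder's inequality and (10) give

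$$\|D(f-g)\|_r\le\|h_0\|_r+\mu(\Omega)^{1/r-1/q}\big(\|h_1\|_q+\|Dg\|_q\big)\le Ck .$$

The decomposition $f=(f-g)+g$ therefore shows that $K(t,f;X_r,X_q)\le Ck$. ∎

**Proof of Theorem A.** Multiply the inequalities of Theorem B by $t^{-\theta}$ and take norms in $L^p(dt/t)$. By (S3), and by (S2) with $p>s$, every $f\in W^{1,1}_{loc}$ satisfies

$$C^{-1}\|Df\|_p\le\|f\|_{(X_r,X_q)_{\theta,p}}\le C\|\mathcal M_sDf\|_p\le C'\|Df\|_p .$$

This gives both inclusions and the equivalence of norms. ∎

**Remark (Lie groups).** Section 7 of [5] treats a connected unimodular Lie group with Haar measure, left-invariant Hörmander vector fields, and the Carnot–Carathéodory distance. There (D) and (P) hold with $s=1$ for some finite $R$, and with $R=\infty$ if the group has polynomial growth; see the references in [5, §7]. Facts (S2) and (S3) are unchanged, and (S1) holds for the horizontal gradient; see [14] and [15, §11]. Sections 3 and 4 therefore apply word for word. In the Appendix, one mollifies by convolution on the group.

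## Appendix. The two definitions of $W^1_{p,V}$ agree

Let $R<\infty$ and $1\le p\le q$, with $p$ finite. The space $X_p=W^{1,p}\cap L^p(V^p\,d\mu)$ is complete. To identify it with the completion of its smooth elements, it suffices to show that $C_0^\infty(M)$ is dense in it.

Let $f\in X_p$ be real and fix $o\in M$. Put

$$f_n=\min\big(1,(n-d(o,\cdot))_+\big)\cdot\max\big(-n,\min(f,n)\big).$$

Each $f_n$ is bounded, and it has compact support because $M$ is complete. We have $D(f-f_n)\le2Df+|f|\in L^p$, and $D(f-f_n)=0$ a.e. on $B(o,n-1)\cap\{|f|<n\}$. By dominated convergence, $f_n\to f$ in $X_p$.

We may therefore assume that $f$ is bounded and compactly supported. Mollifying in finitely many charts gives uniformly bounded functions $u_j\in C_0^\infty(M)$, supported in a fixed compact set, with $u_j\to f$ in $W^{1,p}$ and a.e. By (RH), $V^p$ is locally integrable. Dominated convergence then gives $Vu_j\to Vf$ in $L^p$, so $u_j\to f$ in $X_p$. ∎
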